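\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\ai}{\mathfrak{a}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\Up}{\mathsf{U}_p}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theor}{Theorem}
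\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\begin{document}
\title[Level raising in arbitrary slope]{Geometric level raising for $p$-adic automorphic forms of arbitrary slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a level raising theorem for the full $p$-adic Hecke algebra of a definite quaternion algebra, split at $p$, over $\Q$ or over any totally real field in which $p$ splits completely. A prime ideal lies on a component which is Steinberg at every place of a given finite set as soon as it satisfies the obvious necessary conditions. There are no exceptions: the prime ideal may have infinite slope, may contain $p$ and may be Eisenstein, and $p=2$ is allowed. Over an arbitrary totally real field we prove the same for maximal ideals. We also raise the level at several places within finite slope families, at non-Eisenstein points of either characteristic. The main idea is that the failure of Ihara's lemma at two places has codimension at least three over the Iwasawa algebra, which is too deep to obstruct level raising.
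\end{abstract}
\maketitle

\section{Introduction}
A level raising theorem says when a system of Hecke eigenvalues which is unramified at a prime $l$ also occurs among forms that are new at $l$. The model is Ribet's theorem \cite{Ri}. If a weight $2$ eigenform $f$ of level $N$ has irreducible mod $p$ representation and $a_l(f)^2\equiv(l+1)^2$, then $f$ is congruent to an $l$-new form of level $Nl$. Diamond and Taylor \cite{DT} showed how to add several primes at once, and very general results are now known over totally real fields under the Taylor--Wiles hypotheses \cite{EGPZ}. Some hypothesis is needed: the newform of level $11$ satisfies the congruence for $p=5$ and $l=2$, but there is no weight $2$ newform of level $22$.

Newton \cite{N1} found a version in which congruences are replaced by intersections of $p$-adic families.

\begin{theor}[Newton]
Let $D/\Q$ be a definite quaternion algebra split at $p$, let $x$ be a non-Eisenstein point of its eigencurve, and let $l$ be a prime not dividing $p$, the discriminant or the level. If $T_l^2-(l+1)^2S_l$ vanishes at $x$, then $x$ lies in a family of $l$-new overconvergent eigenforms.
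\end{theor}

He later treated modular curves \cite{N2} and totally real fields \cite{N3}, and Zhao \cite{Zh} has treated $U(3)$. These results concern one place at a time and points of finite slope in characteristic zero, and they leave out certain Eisenstein points. Paulin \cite{Pa} obtained results on the eigencurve from an $R=\T$ theorem. He observed that his method applies to the full $p$-adic Hecke algebra as well, under restrictions on the residual representation.

In this paper we show that for the full Hecke algebra none of these restrictions is needed. Let $D$ be a totally definite quaternion algebra over a totally real field $F$. Let $\T(U)$ be the Hecke algebra acting on all $p$-adic automorphic forms for $D$ of a fixed tame level $U^p$, with central character of finite order and bounded conductor (see section \ref{modules}). Let $S$ be a finite set of finite places prime to $p$, to the discriminant and to the level. Write $q_v$ for the norm of a place $v$, and put
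\[E_v=T_v^2-(q_v+1)^2S_v.\]

\begin{thmA}
Suppose that $p$ splits completely in $F$ and that $D$ is split above $p$. A prime ideal $\mathfrak p$ of $\T(U)$ contains $E_v$ for all $v\in S$ if and only if it lies in the Zariski closure of the classical points which have level $U^p$ away from $pS$ and are unramified twists of Steinberg at every place of $S$.
\end{thmA}

The hypothesis holds for every $p$ in the setting of \cite{N1}. The precise statement is Theorem \ref{main}, which also prescribes the Atkin--Lehner eigenvalues at the point. It follows that at least $2^{|S|}$ irreducible components pass through such a point. Without any hypothesis on $p$, $F$ or $D$, we prove the same statement for all maximal ideals, and for all $p$-adic eigenforms when $|S|=1$. In particular mod $p$ level raising always holds if the level at $p$ may grow, whatever the residual representation. We do not know whether the splitting hypothesis can be removed for all prime ideals. It is used only in Lemma \ref{finite}.

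The new component in Theorem A is a component of the full Hecke algebra. If the given point has finite slope one can ask for a new family of finite slope, as Newton does. Call a point \emph{Eisenstein} if $E_u$ vanishes there for almost all $u$, as it does for a twist of the sum of the trivial and cyclotomic characters.

\begin{thmB}
Let $F$ and $p$ be arbitrary. Let $x$ be a non-Eisenstein point on an eigenvariety for $D$, or on an extended eigenvariety \cite{JN} of neat level, so that $x$ may have characteristic $p$. If $E_v$ vanishes at $x$ for all $v\in S$, then $x$ lies in a family of finite slope forms, of the dimension of weight space, which is new at every place of $S$.
\end{thmB}

This is Theorem \ref{families}. For one place in characteristic zero, the results of \cite{N1,N3} also cover Eisenstein points of weight other than $2$, about which Theorem B says nothing.

\subsection{Outline of the proof}
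Like Diamond and Taylor, we move between quaternion algebras by the Jacquet--Langlands correspondence. In order to remain with definite algebras we need Ihara's lemma for two places at once, which is a statement about $H^1$ of a lattice in a product of two trees. Ihara's lemma for Shimura curves is proved in \cite{DT,MS} under hypotheses which exclude the cases that interest us, so we prove what we need in section \ref{ihara}. The argument reduces coverings of a Shimura curve at an auxiliary place. The idea of studying such lattices through congruence relations and supersingular points is Ihara's \cite{Ih}. The passage from almost all places to the places above $p$ is modelled on centrality arguments for congruence kernels, as in \cite{PR}.

We then work with modules over an Iwasawa algebra, as in \cite{N2}. The obstructions to Ihara's lemma turn out to be finitely generated over $\Z_p$, so they have codimension at least $3[F:\Q]$. The congruence modules have projective dimension at most $2$, so they have no non-zero submodule of that size. This is why Eisenstein ideals need not be excluded. The last step is an application of Nakayama's lemma, for which we use a finiteness argument of Pan \cite{Pan} together with results of Pa\v{s}k\={u}nas and Tung \cite{PT}.

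\section{Modules of $p$-adic automorphic forms and Ihara's lemma}

\subsection{Notation}
Fix a prime $p$, a totally real field $F$ and a totally definite quaternion algebra $D$ over $F$. For a finite place $v$ let $\varpi_v$ be a uniformiser of $\OO_v$. Let $\A_f$ be the finite adeles of $F$, and put $D_f=D\otimes_F\A_f$ and $D_p=D\otimes_\Q\Q_p$. We write $\Nm$ for the reduced norm and use a superscript $1$ for elements of norm one. \emph{Strong approximation} refers to the density of $D^1\SL_2(F_w)$ in $D_f^1$, for any finite place $w$ at which $D$ splits.

Let $U=U^pK$ be a compact open subgroup of $D_f^\times$, with $K\subset D_p^\times$. Let $\Sigma$ be a finite set of places, containing those above $p$ and those where $D$ ramifies, such that $U=U_\Sigma\times\prod_{u\notin\Sigma}U_u$ with $U_u=\GL_2(\OO_u)$. Put $Z=F^\times\cap U$, let $\bar Z$ be its closure in $K$, and let $Z_K$ be the intersection of $K$ with the centre of $D_p^\times$. The groups
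\[\Delta_g=(D^\times\cap gUg^{-1})/Z\qquad(g\in D_f^\times)\]
are finite. We call $K$ \emph{small} if $K$ and $K/Z_K$ are torsion-free pro-$p$ groups. Then all $\Delta_g$ are trivial. Every $K$ has a small open normal subgroup, and open subgroups of small groups are small.

For a left $K/\bar Z$-module $A$ we define
\[\LL(U,A)=\{f:D^\times\backslash D_f^\times\to A\ :\ f(gx)=x_p^{-1}f(g)\text{ for all }x\in U\}.\]
For $u\notin\Sigma$ the double cosets of $\mathrm{diag}(\varpi_u,1)$ and of $\varpi_u$ give operators $T_u$ and $S_u$. The element $E_u=T_u^2-(q_u+1)^2S_u$ kills every $U_u$-fixed vector in a representation of $\GL_2(F_u)$ which is also fixed by $\SL_2(F_u)$. Indeed, on such vectors $T_u=(q_u+1)\eta$ and $S_u=\eta^2$, where $\eta=\mathrm{diag}(\varpi_u,1)$.

Fix a finite set $S$ of finite places, disjoint from $\Sigma$. We call a finite place $u$ \emph{auxiliary} if $u\notin\Sigma\cup S$ and $q_u>3$.

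\subsection{Old and new forms}\label{oldnew}
For $I\subset S$ let $U_0(I)\subset U$ be the subgroup of elements which are upper triangular modulo each $v\in I$. It is normalised by $\mathrm w_v=\left(\begin{smallmatrix}0&1\\ \varpi_v&0\end{smallmatrix}\right)$ for $v\in I$. We define $(\alpha_vf)(g)=-f(g\mathrm w_v)$, so that $\alpha_v^2=S_v$. At the other places of $S$ we adjoin $\alpha_v$ formally:
\[C_I(A)=\LL(U_0(I),A)[\alpha_v:v\in S\smallsetminus I]/(\alpha_v^2-S_v).\]
This is a sum of $2^{|S\smallsetminus I|}$ copies of $\LL(U_0(I),A)$. We write $C_I(K',A)$ when $K$ is replaced by a subgroup $K'$.

For $v\in S\smallsetminus I$ the inclusion of forms extends uniquely to a map $i_v:C_I(A)\to C_{I\cup v}(A)$ commuting with all the $\alpha$'s. Let $\tr_v$ be the trace from level $U_0(I\cup v)$ to level $U_0(I)$, and define $i_v^\dagger:C_{I\cup v}(A)\to C_I(A)$ by
\[i_v^\dagger f=\tr_v(f)+\alpha_v\tr_v(\alpha_v^{-1}f).\]
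Up to normalisation these are the maps $i$ and $i^\dagger$ of \cite{N1}. The image of $i_v$ consists of the forms old at $v$, and the kernel of $i_v^\dagger$ of the forms new at $v$. Both maps commute with $\alpha_v$, and maps attached to different places commute with each other. For $f$ of level $U_0(I)$ we have $\tr_v(f)=(q_v+1)f$ and $\tr_v(\alpha_vf)=-T_vf$. Hence $i_v^\dagger i_v$ is multiplication by
\[a_v=q_v+1-T_v\alpha_v^{-1}.\]
On $C_{I\cup v}(A)$ we \emph{define} the action of $T_v$ by requiring that $a_v=i_vi_v^\dagger$. In this way the commutative ring
\[\HH=\Z_p[T_u,S_u^{\pm1}\ (u\notin\Sigma),\ \alpha_v\ (v\in S)]/(\alpha_v^2-S_v)\]
acts on every $C_I(A)$, and $i_v$, $i_v^\dagger$ are $\HH$-linear. Let $C_I^\bullet(A)$ be the complex whose term of degree $j$ is the sum of the $C_{I'}(A)$ with $I'\subset I$ and $|I'|=j$, and whose differentials are the alternating sums of the $i_v$.

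For $J\subset S$ of even cardinality, let $D_J$ be the definite quaternion algebra obtained from $D$ by adding ramification at $J$. We give it the level $U$ away from $J$ and maximal level at $J$. For $I\subset S\smallsetminus J$ we obtain modules $C^J_I(A)$. We make $\HH$ act on them by letting $\alpha_v$ act as a uniformiser of $D_{J,v}$, and $a_v$ as zero, for $v\in J$. Everything that we prove for $D$ applies to $D_J$.

Consider the space of locally constant $\bar\Q_p$-valued functions on $D^\times\backslash D_f^\times$. It is a multiplicity-free sum of irreducible representations $\pi$. By strong approximation, either $\pi$ is a character or $\pi_v$ is infinite-dimensional at every split place. So if $v\in S$ and $\pi_v$ has Iwahori-fixed vectors, there are three possibilities for the maps on $\pi_v$ which induce $i_v$ and $i_v^\dagger$.
\begin{itemize}
\item[(C1)] $\pi=\chi\circ\Nm$. Then $i_v$ is surjective, and its kernel is a line on which $\alpha_v=\chi(\varpi_v)$ and $a_v=0$.
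\item[(C2)] $\pi_v$ is an irreducible unramified principal series. Then $i_v$, $i_v^\dagger$ and $a_v$ are bijective.
\item[(C3)] $\pi_v$ is the twist of Steinberg by an unramified character $\chi_v$. Then the source of $i_v$ is zero, and its target is a line on which $\alpha_v=\chi_v(\varpi_v)$ and $a_v=0$.
\end{itemize}
A \emph{classical point of type $I$} is a system of eigenvalues $\HH\to\bar\Q_p$ which occurs in $C_I(K',\bar\Q_p)$, for some open $K'\subset K$ containing $Z_K$, and comes from an infinite-dimensional $\pi$ satisfying (C3) at the places of $I$. Such a $\pi$ satisfies (C2) at the other places of $S$. By the Jacquet--Langlands correspondence, the classical points of type $I$ for $D_J$ are exactly the classical points of type $J\cup I$ for $D$.

\subsection{Ihara's lemma at one and two places}\label{ihara}
In this section $K$ is small and $B$ is a finite abelian $p$-group with trivial action. The formal variables at the places not under discussion only replace a module by a sum of copies of itself, and we ignore them.

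Let $G_v^0\subset\GL_2(F_v)$ be the group of matrices with unit determinant. Form the graph with vertex set $\GL_2(F_v)/U_v\times\{0,1\}$ and with an edge from $(g\mathrm w_vU_v,1)$ to $(gU_v,0)$ for each coset $g$ of the Iwahori subgroup. It is a disjoint union of copies of the Bruhat--Tits tree, indexed by $\GL_2(F_v)/G_v^0$. Its coboundary and boundary maps give $i_v$ and $i_v^\dagger$. The group $D^\times/Z$ acts freely on the product of this graph with $(D_f^v)^\times/U^v$. Strong approximation identifies the connected components of the quotient, and gives
\begin{equation}\label{oneplace}
\ker i_v\cong\coker i_v^\dagger\cong B[F_+^\times\backslash\A_f^\times/\Nm U].
\end{equation}
Both modules are killed by $E_u$ for every auxiliary $u$. This is the usual form of Ihara's lemma for $D$, as in \cite{DT}.

Now let $I=\{v,w\}$. Put $\bU=G_v^0G_w^0U$, and let $\MM$ be the module of all functions $D_f^\times/\bU\to B$. A product of trees is contractible, so $C_I^\bullet(B)$ is the complex of $D^\times$-invariants in a resolution of $\MM$. This gives a Hecke equivariant injection
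\[H^1(C_I^\bullet(B))\hookrightarrow H^1(D^\times,\MM).\]
Put $\Gamma_g=D^\times\cap g\bU g^{-1}$ and $\Gamma_g^1=\Gamma_g\cap D^1$. By Shapiro's lemma a class $c\in H^1(D^\times,\MM)$ amounts to a family of homomorphisms $c(g,\cdot):\Gamma_g\to B$ such that
\begin{equation}\label{invariance}
c(dgx,d\gamma d^{-1})=c(g,\gamma)\qquad(d\in D^\times,\ x\in\bU).
\end{equation}
Equivalently, $c$ is the class of a $D^\times$-equivariant $B$-torsor over the set $D_f^\times/\bU$, with $\gamma$ acting on the fibre over $g$ by $c(g,\gamma)$. We fix a class $c$ coming from $H^1(C_I^\bullet(B))$. It vanishes on the stabilisers of vertices, and so on $Z$.

We will use two facts about Shimura curves. Let $\widetilde D$ be obtained from $D$ by changing the invariants at $v$ and at one real place. Let $u$ be auxiliary and put $G=(D_f^{u,v})^\times$. For $V\subset G$ compact open, let $X_V/F$ be the Shimura curve for $\widetilde D$ which has level $V$ away from $u,v$ and maximal level at $u$ and $v$. The group $G$ acts on the tower $X=\varprojlim_VX_V$.
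\begin{itemize}
\item[(S1)] (\v Cerednik--Drinfeld; \cite{BC}, \cite[Theorem 5.3]{Va}.) Let $\Omega$ be the $v$-adic upper half plane. Over $\C_v$ there are isomorphisms, compatible with the action of $G$,
\[X_V^{\mathrm{an}}\cong D^\times\backslash\bigl(\Omega\times D_f^\times/G_v^0U_uV\bigr).\]
\item[(S2)] (\cite{Ca}, and \cite{Bu1} for $F=\Q$.) For $V$ sufficiently small, the $X_V$ have smooth proper models over $\OO_u$ to which the action of $G$ extends. The correspondence $T_u$ reduces to the sum of the graph of Frobenius and its transpose, each composed with translation by a central element.
\end{itemize}

\begin{lemma}\label{geometric}
Let $u$ be auxiliary, $g\in D_f^\times$ and $\eta,\eta'\in U_u\mathrm{diag}(\varpi_u,1)U_u$. Suppose that $\gamma\in\Gamma^1_{g\eta}\cap\Gamma^1_{g\eta'}$ generates a quadratic extension $L/F$ in which $v$ does not split and $u$ is inert, and that $g_u^{-1}\OO_{L_u}^\times g_u\subset U_u$. Then $c(g\eta,\gamma)=c(g\eta',\gamma)$.
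\end{lemma}
\begin{proof}
Choose an isomorphism of abstract fields $\C_v\cong\bar F_u$ over $F$. Points of $X(\C_v)$ then have reductions modulo $u$, which we denote by a bar. Since $L_v$ is a field, $L^\times$ fixes a point $z\in\Omega$. Consider the points
\[x=[z,g],\qquad y=[z,g\eta],\qquad y'=[z,g\eta']\]
of $X(\C_v)$. We first show that $\bar y=\bar y'$.

The group $\OO_{L_u}^\times$ permutes the $q_u+1$ cosets $g_u\eta U_u$ transitively, because $\F_{q_u^2}^\times$ is transitive on $\mathbb P^1(\F_{q_u})$. By weak approximation there is $t\in L^\times$, a unit at $u$ and $v$, with $tg_u\eta U_u=g_u\eta'U_u$. Let $k\in G$ be the part of $g^{-1}tg$ away from $u$ and $v$. Then
\[xk=[z,tg]=x,\qquad y'k=[z,tg\eta]=y.\]
By (S2), $\bar y'$ is obtained from $\bar x$ by applying Frobenius or its inverse, followed by a central translation. (One of the two alternatives holds for a cofinal set of $V$, and hence in the tower.) These operations commute with $k$. So $k$ fixes $\bar y'$, and $\bar y=\bar y'k=\bar y'$.

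Next pull back the torsor defined by $c$ to $\Omega\times D_f^\times/G_v^0U_uV$, for $V\subset U^{u,v}$. The group $D^\times/Z$ acts freely and discontinuously on this space, and $Z$ acts trivially on the torsor. By (S1) and rigid GAGA, the quotient is an \'etale $B$-torsor $Y_V$ on $X_V\times_F\C_v$. The action of $\bU\cap G$ on $X$ lifts to $Y=\varprojlim Y_V$, since the torsor came from $D_f^\times/\bU$.

Let $h\in\bU\cap G$ be the part of $g^{-1}\gamma g$ away from $u$ and $v$. If $b$ is an element of the torsor over $g\eta$, then
\[[z,g\eta,b]\,h=[z,\gamma g\eta,b]=[z,g\eta,\gamma^{-1}b].\]
So $h$ fixes $y$ and acts on the fibre $Y_y$ by $-c(g\eta,\gamma)$. In the same way it fixes $y'$ and acts on $Y_{y'}$ by $-c(g\eta',\gamma)$.

As $u\nmid p$, smooth and proper base change shows that $B$-torsors on $X_V\times_F\bar F_u$, and isomorphisms between them, extend uniquely to the model over the ring of integers of $\bar F_u$. Thus $Y$ extends, together with the action of $h$. Both $Y_y$ and $Y_{y'}$ are then identified, compatibly with $h$, with the fibre over $\bar y=\bar y'$.
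\end{proof}

We will use the following remark twice. Let $\Gamma$ be a subgroup of a locally profinite group. If a homomorphism $\Gamma\to B$ vanishes on a non-empty relatively open subset of $\Gamma$, then it is continuous, and so it extends to the closure of $\Gamma$.

\begin{lemma}\label{characters}
Let $u$ be auxiliary and $s\in\SL_2(F_u)$, and put $W_s=\SL_2(\OO_u)\cap sU_us^{-1}$. For each $g\in D_f^\times$ there is a unique continuous homomorphism $\psi_{g,s}:W_s\to B$ such that
\[c(gs,\gamma)-c(g,\gamma)=\psi_{g,s}(g_u^{-1}\gamma g_u)\qquad(\gamma\in\Gamma_g^1\cap\Gamma^1_{gs}).\]
It depends only on $s$ and $\Nm(g)$.
\end{lemma}
\begin{proof}
Take $\eta,\eta'$ as in Lemma \ref{geometric}. Strong approximation at $w$ shows that $\Gamma^1_{g\eta}\cap\Gamma^1_{g\eta'}$ is dense in $\SL_2(F_v)\times W$, for a compact open subgroup $W$ of $\SL_2(F_u)$. The conditions on $\gamma$ in Lemma \ref{geometric} hold on a non-empty open subset of this product. Hence $c(g\eta,\cdot)-c(g\eta',\cdot)$ extends continuously to $\SL_2(F_v)\times W$. The extension is trivial on the perfect group $\SL_2(F_v)$, so this difference is continuous for the $u$-adic topology.

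The vertices $g_uU_u$ and $g_usU_u$ are joined by a path of even length in the tree at $u$. We apply the previous paragraph to each step of length two. It follows that $c(gs,\cdot)-c(g,\cdot)$ is $u$-adically continuous on an open subgroup of $\Gamma_g^1\cap\Gamma_{gs}^1$, and therefore on the whole group. This group is dense in $g_uW_sg_u^{-1}$, which gives the existence and uniqueness of $\psi_{g,s}$.

By (\ref{invariance}), the function $g\mapsto\psi_{g,s}$ is left invariant under $D^\times$ and right invariant under all $x\in\bU$ with $x_u\in W_s$. Strong approximation now shows that it is constant on the cosets of $D_f^1$.
\end{proof}

\begin{theorem}\label{iharathm}
Suppose that $K$ is small, that $|I|\le2$ and that $j<|I|$.
\begin{enumerate}
\item For every auxiliary $u$, the element $E_u^2$ kills $H^j(C_I^\bullet(B))$.
\item The group $\varinjlim_{K'}H^j(C_I^\bullet(K',\F_p))$ is finite, where $K'$ runs over the open subgroups of $K$ containing $Z_K$.
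\end{enumerate}
\end{theorem}
\begin{proof}
For $j=0$ both parts follow from (\ref{oneplace}), since $\Nm Z_K$ is open in $(F\otimes\Q_p)^\times$. So let $j=1$ and $I=\{v,w\}$. There is an exact sequence
\begin{equation}\label{infres}
0\to H^1(D^\times/D^1,\MM^{D^1})\to H^1(D^\times,\MM)\to H^1(D^1,\MM).
\end{equation}
The functions in $\MM^{D^1}$ factor through $\Nm$. So the first term is killed by $E_u$, and $D_p^1$ acts trivially on its direct limit over $K'$. Write $\bar c$ for the image of a class $c$ in the last term.

We prove the first part. Take the direct limit of the groups $H^1(D^1,\MM)$ as the level at $u$ shrinks. This is a smooth representation of $\GL_2(F_u)$. The group at level $U_u$ injects into it, because a $u$-adically continuous homomorphism on $\Gamma_g^1$ factors through a conjugate of $\SL_2(\OO_u)$, which is perfect when $q_u>3$. By Lemma \ref{characters}, $\SL_2(F_u)$ fixes $\bar c$ in the limit. Hence $E_u\bar c=0$, and (\ref{infres}) gives $E_u^2c=0$.

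For the second part take $B=\F_p$, and let $c$ be a class of level $K'$. Fix $g$ and a non-central $\gamma\in\Gamma_g^1$, and let $\mathsf T$ be the norm one torus of $F(\gamma)$. The function $f(t)=c(tg,\gamma)$ on $\mathsf T(\A_f)$ is invariant under $\mathsf T(F)$ and under an open subgroup. If $u$ is auxiliary, $t_u\in\mathsf T(F_u)$ and $s=g_u^{-1}t_ug_u$, then Lemma \ref{characters} gives
\[f(tt_u)-f(t)=\psi_{g,s}(g_u^{-1}\gamma g_u).\]
The right hand side does not depend on $t$, so $f$ is invariant under $t_u^p$. By weak approximation for $\mathsf T$, the groups $\mathsf T(F)$ and $\mathsf T(F_u)$, for $u$ auxiliary, generate a dense subgroup of $\mathsf T(\A_f)$. Therefore
\begin{equation}\label{torus}
c(t^pg,\gamma)=c(g,\gamma)\qquad\text{for all }t\in\mathsf T(\A_f).
\end{equation}

Now let $x\in D_p^1$ be regular semisimple at each place above $p$. Consider the elements $kyk^{-1}$, where $y$ is a regular element of the centraliser of $x$ in $D_p^1$, $k\in D_p^1$, and both $y$ and $k$ are sufficiently close to $1$. They form a non-empty open subset $O$ of $D_p^1\cap K'\cap x^pK'x^{-p}$, because conjugation is a submersion at regular elements. Each of them commutes with an element $x'=kxk^{-1}$ such that $x'^p\in x^pK'$. If $\gamma\in\Gamma_g^1$ and $g_p^{-1}\gamma g_p\in O$, then (\ref{torus}) with $t=g_px'g_p^{-1}$ gives $c(gx^p,\gamma)=c(g,\gamma)$. Such $\gamma$ exist by strong approximation. So $c(gx^p,\cdot)-c(g,\cdot)$ is $p$-adically continuous on $\Gamma_g^1\cap\Gamma^1_{gx^p}$.

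Only finitely many double cosets of $g$ are involved. Also $Z_K\cap D_p^1=1$, since $K$ is torsion-free, so the groups $K'\cap D_p^1$ shrink to the identity. It follows that $x^p\bar c=\bar c$ in the limit over $K'$. Regular semisimple elements are dense and the action is smooth, so this holds for all $x\in D_p^1$. By (\ref{infres}), $(x^p-1)^2$ kills the group in the statement, and hence $x^{p^2}$ acts trivially on it. These elements generate an open subgroup of $D_p^1$, so an open subgroup of $K/Z_K$ acts trivially. But the group in the statement is a subquotient of an admissible smooth representation of $K/Z_K$. It is therefore admissible, and so finite.
\end{proof}

\subsection{Some Iwasawa modules}\label{modules}
We continue to assume that $K$ is small. Put $\Lambda=\Z_p[[K/Z_K]]$, a Noetherian local ring. Call a $\Lambda$-module \emph{negligible} if it is finitely generated over $\Z_p$. The group $K/Z_K$ is a Poincar\'e duality group of dimension $3[F:\Q]$, so a negligible module $M$ has codimension at least $3[F:\Q]$ (see \cite{Ve}). In particular
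\begin{equation}\label{ext}
\Ext^i_\Lambda(M,\Lambda)=0\qquad\text{for }i\le2.
\end{equation}
By dimension shifting, \emph{a finitely generated $\Lambda$-module of projective dimension at most $2$ has no non-zero negligible submodule.}

Write $C_I^J=C_I^J(\Lambda)$. This is a finite free $\Lambda$-module, equal to the inverse limit under trace maps of the $C_I^J(K',\Z_p)$ with $K'\supset Z_K$. It is a sum of copies of the module of measures on $D_J^\times\backslash D_{J,f}^\times/U_0(I)^pZ_K$, so it carries an action of $D_p^\times$ commuting with $\HH$, $i_v$ and $i_v^\dagger$. By (\ref{oneplace}), the cokernel of each map $i_v^\dagger$ between these modules is negligible.

Let $\T$ be the closure of the image of $\HH$ in $\End_\Lambda(\bigoplus_{I,J}C_I^J)$. It is a finite product of profinite local rings. Classical points extend to continuous homomorphisms $\T\to\bar\Q_p$. Let $\ai_I\subset\T$ be the intersection of the kernels of those of type $I$. Thus $V(\ai_I)$ is the Zariski closure of the classical points of type $I$, and $a_v\in\ai_I$ for $v\in I$. Finally put
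\[N_I^J=C_I^J\Big/\sum_{v\in I}i_vC^J_{I\smallsetminus v}.\]

\begin{proposition}\label{newmodule}
Suppose that $|I|\le2$. Then $N_I^J$ has projective dimension at most $|I|$, and its annihilator in $\T$ is $\ai_{J\cup I}$. Moreover $p$, and $a_w$ for $w\in S\smallsetminus(J\cup I)$, act injectively on it.
\end{proposition}
\begin{proof}
We drop $J$ from the notation and put $n=|I|$. Let $P_\bullet(K')$ be the $\Z_p$-dual of $C_I^\bullet(K',\Z_p)$, and let $P_\bullet$ be the inverse limit of these complexes. It is a complex of finite free $\Lambda$-modules, and $C_I^\bullet(\Lambda)=\Hom_\Lambda(P_\bullet,\Lambda)$.

For $j<n$ the group $H_j(P_\bullet/p)$ is dual to the finite group of Theorem \ref{iharathm}(2). It contains $H_j(P_\bullet)/p$, so the compact module $H_j(P_\bullet)$ is negligible. We insert (\ref{ext}) in the spectral sequence
\[\Ext^i_\Lambda(H_j(P_\bullet),\Lambda)\Longrightarrow H^{i+j}(C_I^\bullet(\Lambda)).\]
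This shows that $C_I^\bullet(\Lambda)$ is a free resolution of $N_I$, and that $N_I$ injects into $\Hom_\Lambda(H_n(P_\bullet),\Lambda)$.

For $K'$ normal in $K$ put $N(K')=H^n(C_I^\bullet(K',\bar\Q_p))$. It is spanned by the image of $N_I$. Suppose that $\phi\in\Hom_\Lambda(P_n,\Lambda)$ has image zero in every $N(K')$. Then its reduction to level $K'$ vanishes on $H_n(P_\bullet(K'))$ for all $K'$. So $\phi$ vanishes on $H_n(P_\bullet)$, and its class in $N_I$ is zero. We have shown that
\[N_I\hookrightarrow\prod_{K'}N(K').\]
If $n>0$, then (C1)--(C3) show that $N(K')$ is a sum of eigenspaces for classical points of type $I$, and each such point occurs for some $K'$. If $n=0$ the characters $\chi\circ\Nm$ occur as well, but the map remains injective when we project them away. Indeed, an element of the new kernel is fixed by $K\cap D_p^1$, so it generates a negligible submodule of a free module. The remaining assertions follow, because $a_w$ is non-zero at these classical points by (C2).
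\end{proof}

The next proposition is the level raising step. It involves no localisation, so it holds at Eisenstein ideals as well.

\begin{proposition}\label{step}
Let $I\subset S$ and $w\in S\smallsetminus I$. Write $I=J\sqcup I_1$ with $|J|$ even and $|I_1|\le1$, and put $N=N^J_{I_1}$. Then $N$ has annihilator $\ai_I$, and
\[\ai_{I\cup w}N\subset a_wN.\]
\end{proposition}
\begin{proof}
By Proposition \ref{newmodule}, $N$ has annihilator $\ai_I$ and projective dimension at most $1$, and $a_w$ is injective on it. So $N/a_wN$ has projective dimension at most $2$.

We have $i_w^\dagger i_w=a_w$, and $i_w^\dagger$ commutes with $i_v$ for $v\in I_1$. Hence $i_w^\dagger$ induces a map
\[N^J_{I_1\cup w}\longrightarrow N/a_wN,\]
whose cokernel is negligible. An element $t\in\ai_{I\cup w}$ kills the source, again by Proposition \ref{newmodule}. So $t(N/a_wN)$ is a quotient of the cokernel. It is therefore a negligible submodule of $N/a_wN$, and must be zero.
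\end{proof}

\subsection{A finiteness lemma}
The module $N$ is not finitely generated over $\T$, so Nakayama's lemma does not apply to it at a general prime ideal. The following lemma takes its place. The argument is that of Pan \cite[\S3.5]{Pan}. We go through it because he restricts $p$ and the ramification of $D$.

We need \cite[Theorems 1.2 and 1.3]{PT}, which hold for every $p$. Consider an absolutely indecomposable block of the category of locally finite smooth $p$-power torsion representations of $\GL_2(\Q_p)$ with fixed central character. It corresponds to a two-dimensional residual pseudorepresentation of $G_{\Q_p}$. The theorems say that the universal deformation ring of this pseudorepresentation, with fixed determinant, maps to the centre of the block compatibly with Colmez's functor, and that the endomorphism ring of the projective generator of the dual category is finite over it.

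\begin{lemma}\label{finite}
Suppose that $p$ splits completely in $F$ and that $D$ is split above $p$. Let $N=N_I^J$ with $|I|\le2$. Every $\Lambda$-linear endomorphism $\xi$ of $N$ which commutes with $\T$ and $D_p^\times$ is integral over $\T$.
\end{lemma}
\begin{proof}
We extend scalars to the ring of integers $\OO$ of a sufficiently large finite extension of $\Q_p$. The centre $\A_f^\times$ acts on $C=C_I^J$ through a finite group generated by the $S_u$. As $N$ has no $p$-torsion, it embeds in the sum of its maximal $p$-torsion-free quotients having a central character. So we may replace $C$ and $N$ by these quotients, for one central character. Their Pontryagin duals are admissible representations of $D_p^\times=\prod_{\nu\mid p}\GL_2(\Q_p)$. They meet only finitely many blocks, and we may project to one of these.

A block for the product is a product of blocks for the factors. Its projective generator $\mathcal P$, and the ring $\End(\mathcal P)$, are the completed tensor products of those for the factors (\cite[\S3.4]{Pan}, \cite[Appendix B]{GN}). Let $R_\nu$ be the deformation ring for the factor at $\nu$. By admissibility $\Hom(\mathcal P,N)$ is finitely generated over $\End(\mathcal P)$, and hence over $\widehat\bigotimes_\nu R_\nu$. The functor $\Hom(\mathcal P,-)$ is faithful, so $\xi$ is integral over $\widehat\bigotimes_\nu R_\nu$.

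It remains to show that each $R_\nu$ acts on $C$ through the image of $\T\otimes\OO$. The ring $R_\nu$ is topologically generated by the values $\tau(\sigma)$ of the universal trace, for $\sigma\in G_{F_\nu}$. The Galois representations attached to the classical points glue to a continuous pseudorepresentation of $G_F$ with values in the Hecke algebra \cite[Example 2.32]{Ch2}. We normalise it, by a dual and a twist, to match the conventions of \cite{PT}, and call its trace $\tau'$. It is enough to show that $\tau(\sigma)=\tau'(\sigma)$ on a dense subspace of the Banach space $\Pi$ dual to $C$.

Put $K_0=\prod_\nu\GL_2(\Z_p)$. As a representation of $K_0$, the space $\Pi$ is a direct summand of finitely many copies of the space of continuous functions on $K_0$ with the given central character. At each $\nu$ choose two distinct smooth characters of $\Z_p^\times$ whose product is this central character, and let $\theta$ be the tensor product of the corresponding principal series types. The matrix coefficients of $\theta$ have no common zero. So, by the Stone--Weierstrass theorem, the $\theta\otimes W$-isotypic vectors span a dense subspace of $\Pi$ as $W$ runs over the irreducible algebraic representations of $\prod_\nu\mathrm{PGL}_2$.

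After extending scalars, these vectors lie in sums of representations $\pi_p\otimes W$, where $\pi$ is a classical automorphic representation and each $\pi_\nu$ is a principal series of the chosen type. The universal unitary completion of $\pi_\nu\otimes W_\nu$ is irreducible and admissible, by \cite{BB} in the non-ordinary case and by \cite[Proposition 2.2.1]{BE} in the ordinary case. Under the $p$-adic Langlands correspondence it belongs to a crystabelline representation whose Weil--Deligne parameter and Hodge--Tate weights are given by $\pi_\nu$ and $W_\nu$. These data determine the trace of that representation, and $\tau$ acts on $\pi_p\otimes W$ by this trace. So does $\tau'$, by classical local--global compatibility at $\nu$ \cite{Sk}.
\end{proof}

\subsection{Raising the level of Hecke ideals}
Let $\T(U)$ be the closed subring of $\End_\Lambda\LL(U,\Lambda)$ generated by the $T_u$ and $S_u^{\pm1}$ for $u\notin\Sigma$. This is the ring in the introduction. By Proposition \ref{newmodule},
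\[\T/\ai_\emptyset=\T(U)[\alpha_v:v\in S]/(\alpha_v^2-S_v).\]
We have $(q_v+1-T_v\alpha_v^{-1})(q_v+1+T_v\alpha_v^{-1})=-S_v^{-1}E_v$. So a prime ideal of $\T(U)$ contains all the $E_v$, for $v\in S$, if and only if some prime of $\T/\ai_\emptyset$ above it contains all the $a_v$. Theorem A is therefore case (a) of our main theorem.

\begin{theorem}\label{main}
Let $\PP$ be a prime ideal of $\T$ containing $\ai_\emptyset$, and let $I\subset S$. Assume one of the following:
\begin{itemize}
\item[(a)] $p$ splits completely in $F$ and $D$ is split above $p$;
\item[(b)] $\PP$ is maximal;
\item[(c)] $|I|=1$ and $\PP$ is the annihilator of an element of $C_\emptyset(A)$, for some $\Lambda$-module $A$.
\end{itemize}
Then $\PP$ contains $\ai_I$ if and only if it contains $a_v$ for every $v\in I$.
\end{theorem}

Case (c) includes all continuous eigenforms with values in a $p$-adic field: take for $A$ the continuous functions on $K/Z_K$.

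\begin{proof}
The condition is necessary because $a_v\in\ai_I$ for $v\in I$. For sufficiency we add one place at a time. Suppose that $\PP$ contains $\ai_{I'}$ and $a_w$, where $I'\subset I$ and $w\in I\smallsetminus I'$. Let $t\in\ai_{I'\cup w}$. We must show that $t\in\PP$. Proposition \ref{step} gives a module $N$ with annihilator $\ai_{I'}$ and with $tN\subset a_wN$. Since $a_w$ is injective on $N$, there is a unique endomorphism $\xi$ of $N$ with $t=a_w\xi$. It commutes with $\Lambda$, $\T$ and $D_p^\times$.

In case (a), Lemma \ref{finite} gives an equation $\xi^n+b_1\xi^{n-1}+\dots+b_n=0$ with $b_i\in\T$. Multiplying by $a_w^n$, we find that $t^n\in a_w\T+\ai_{I'}\subset\PP$.

In case (b), the localisation $N_\PP$ is a non-zero direct summand of $N$. It is compact and $a_w$ is topologically nilpotent on it, so $a_wN_\PP\ne N_\PP$. Hence $t$ is not a unit in $\T_\PP$.

In case (c) we have $I'=\emptyset$ and $N=C_\emptyset(\Lambda)$. The identity $t=\xi a_w$ then holds on $C_\emptyset(A)=N\otimes_\Lambda A$. So $t$ kills every element that $a_w$ kills.
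\end{proof}

\section{Applications}

\subsection{Intersections of components and classical congruences}
We first describe what Theorem \ref{main} says about the geometry of the Hecke algebra.

\begin{corollary}
Suppose that $\PP$ contains $\ai_\emptyset$ and all the $a_v$, $v\in S$, and that (a) or (b) holds. For every $I\subset S$ there is an irreducible component of $\mathrm{Spec}\,\T$ through $\PP$ in which the classical points of type $I$ are dense. These $2^{|S|}$ components are distinct.
\end{corollary}
\begin{proof}
An element of $\bigcap_I\ai_I$ maps each free module $C_I^J$ into its $K\cap D_p^1$-invariants, which are zero. So $\mathrm{Spec}\,\T$ is the union of the $V(\ai_I)$, and $\T$ carries a Galois pseudorepresentation. It is Noetherian, being topologically finitely generated over a finite product of pseudodeformation rings \cite{Ch2}. By Theorem \ref{main} each $V(\ai_I)$ contains $\PP$. It is now enough to show that a classical point $x$ of type $I$ does not lie in $V(\ai_{I'})$ when $I'\ne I$.

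If $v\in I'\smallsetminus I$, then $a_v$ vanishes on $V(\ai_{I'})$ but not at $x$. If $v\in I\smallsetminus I'$, then the pseudorepresentation is unramified at $v$ on $V(\ai_{I'})$. But the Galois representation of $x$ is irreducible and, by local--global compatibility, ramified at $v$.
\end{proof}

Case (b) is a statement about classical forms, with no hypothesis on the residual representation.

\begin{corollary}
Let $F$, $D$, $p$ and $U$ be arbitrary, and let $\lambda$ be a system of eigenvalues occurring in $\LL(U,\bar\F_p)$. Suppose that for each $v\in S$ we are given $\beta_v\in\bar\F_p$ with $\lambda(T_v)=(q_v+1)\beta_v$ and $\lambda(S_v)=\beta_v^2$. Then $\lambda$ is, away from $\Sigma\cup S$, the reduction of the eigenvalues of an infinite-dimensional automorphic representation $\pi$ of $D^\times$ with the following properties. It has parallel weight $2$ and non-zero $U_0(S)^p$-invariants, and for $v\in S$ its component $\pi_v$ is the twist of Steinberg by an unramified character $\chi_v$ with $\chi_v(\varpi_v)\equiv\beta_v$.
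\end{corollary}
\begin{proof}
We may shrink $K$ until it is small. The data define a maximal ideal $\PP\supset\ai_\emptyset$ containing all the $a_v$, so $\PP\supset\ai_S$. Hence some classical point of type $S$ factors through $\T_\PP$. A suitable Galois conjugate of it has the required reduction.
\end{proof}

The example of level $22$ in the introduction shows that the level at $p$ cannot in general be kept fixed.

\subsection{Families of finite slope}
We now prove Theorem B. Let $R$ be a Noetherian Banach--Tate $\Z_p$-algebra in the sense of \cite{JN} which is an integral domain of characteristic zero. We do not assume that $p$ is invertible in $R$. Nor do we assume that $K$ is small, but only that the orders of the groups $\Delta_g$ are invertible in $R$. The same then holds for each $D_J$. Indeed, an element of order $p$ in one of the groups for $D_J$ generates a quadratic field which embeds in $D$, and its image is everywhere locally conjugate into $U$.

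Let $A$ be a Banach $R$-module with property $(Pr)$, on which a monoid $\mathbb M\subset D_p^\times$ containing $K$ acts by continuous $R$-linear maps. We assume that the action of $K$ extends to $\Z_p[[K/\bar Z]]$ and that some $\eta\in\mathbb M$ acts compactly. Put $\Up=[K\eta K]$. Suppose that the Fredholm determinant of $\Up$ on $\bigoplus_{I,J}C_I^J(A)$ has a polynomial factor $Q$, with unit leading coefficient, which is coprime to the complementary factor. Riesz theory (\cite[Theorem 3.3]{Bu2}, \cite[Theorem 2.2.2]{JN}) gives finite projective direct summands $C_I^J(A)^Q$ on which $\Up$ is invertible. The projector onto them lies in the closure of $R[\Up]$.

Every point on the eigenvarieties of \cite{Bu2,N1,N3}, or on the extended eigenvarieties of \cite{JN} of neat level, arises in this way. One takes for $R$ the functions on an irreducible component of a small neighbourhood of its weight. Put $\HH_R=R\otimes\HH[\Up]$.

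\begin{theorem}\label{families}
Let $\PP$ be a non-Eisenstein prime ideal of $\HH_R$ in the support of $C_\emptyset(A)^Q$, and suppose that $a_v\in\PP$ for all $v\in S$. Then there is a prime ideal $\mathfrak q\subset\PP$, with $\mathfrak q\cap R=0$, in the support of
\[\bigcap_{v\in S}\ker(i_v^\dagger)\subset C_S(A)^Q.\]
\end{theorem}

The proof requires Ihara's lemma and the Jacquet--Langlands correspondence with general coefficients.

\begin{lemma}\label{coefficients}
Let $A'$ be any $R\otimes\Z_p[[K/\bar Z]]$-module and let $u$ be auxiliary. A power of $E_u$ kills $H^j(C_I^\bullet(A'))$ for $j<|I|\le2$, and also the kernel of each $i_v$ and the cokernel of each $i_v^\dagger$.
\end{lemma}
\begin{proof}
Suppose first that $K$ is small, and put $\Lambda_0=\Z_p[[K/\bar Z]]$. Define $P_\bullet$ as in Proposition \ref{newmodule}, but using all open $K'\supset\bar Z$. It is a complex of finite free $\Lambda_0$-modules, and $C_I^\bullet(A')=\Hom_{\Lambda_0}(P_\bullet,A')$. By Theorem \ref{iharathm}(1) and Pontryagin duality, $E_u^2$ kills $H_j(P_\bullet)$ for $j<|I|$. The universal coefficient spectral sequence gives the first assertion, which includes the one about $\ker i_v$. The cokernel of $i_v^\dagger$ for $A'$ is obtained by tensor product from the cokernel for $\Lambda_0$, and this is killed by $E_u$ by (\ref{oneplace}).

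In general choose a small open normal subgroup $K'$ of $K$. As the orders of the $\Delta_g$ are invertible, each $C_I(K',A')$ is a direct summand of a coinduced module for the finite group $K/K'\bar Z$. The assertions descend from $K'$ to $K$, by the Hochschild--Serre spectral sequence and the surjectivity of the trace.
\end{proof}

Let $\mathcal F$ be the fraction field of $R$, and put $V_I^J=C_I^J(A)^Q\otimes_R\mathcal F$. The next lemma is a form of Chenevier's $p$-adic Jacquet--Langlands correspondence \cite{Ch1}. As there, we compare traces.

\begin{lemma}\label{JL}
Let $I$, $J$ and $\{v,w\}$ be disjoint subsets of $S$, with $|J|$ even. In the Grothendieck group of $\mathcal F\otimes_R\HH_R$-modules of finite dimension over $\mathcal F$,
\[[V_I^J]-[V^J_{I\cup v}]-[V^J_{I\cup w}]+[V^J_{I\cup\{v,w\}}]=[V_I^{J\cup\{v,w\}}].\]
\end{lemma}
\begin{proof}
Let $\phi$ be the characteristic function of a double coset of $U^p$, and let $\delta\in\mathbb M$ act compactly on $A$. Let $g_i$ represent $D^\times\backslash D_f^\times/U$. Writing out the matrix of the operator gives
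\[\tr\bigl(\phi\,[K\delta K]\mid\LL(U,A)\bigr)=\sum_i\frac1{|\Delta_{g_i}|}\sum_{\gamma\in D^\times/Z}\phi\bigl((g_i^{-1}\gamma g_i)^p\bigr)\,\varphi\bigl((g_i^{-1}\gamma g_i)_p\bigr),\]
where $\varphi(x)=\tr(x\mid A)$ on $K\delta K$ and $\varphi=0$ elsewhere. The sum is finite, and $\varphi$ is invariant under conjugation by $K$ and translation by $\bar Z$.

Suppose instead that $\varphi$ is any locally constant $\bar\Q_p$-valued function on $K\delta K$ with these invariance properties. Then the same sum is the trace of $\phi\otimes\varphi$ on the locally constant functions on $D^\times\backslash D_f^\times$. For these functions the identity of the lemma holds as an identity of virtual $\HH[D_p^\times]$-modules. Indeed, by (C1)--(C3) the left hand side reduces to the characters and the representations which are Steinberg at both $v$ and $w$, and the classical Jacquet--Langlands correspondence matches these with the right hand side.

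Let $h$ be a monomial in the generators of $\HH$. The difference between the traces of $h[K\delta K]$ on the two sides is a $\Q$-linear combination of the values of $\varphi$ on finitely many orbits of $K\times\bar Z$. These orbits are compact, so invariant locally constant functions separate them. Hence all the coefficients are zero. It follows that the traces of $h\Up^n$ on the Banach modules satisfy the identity, for all $h\in\HH_R$ and $n\ge1$.

The trace of a compact operator is continuous in the operator norm, so we may insert the Riesz projector. On the $Q$-parts the inverse of $\Up$ is a polynomial in $\Up$. So every $h\in\HH_R$ has the same trace on both sides, and this suffices since $\mathcal F$ has characteristic zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{families}]
We replace $\HH_R$ by its image in the endomorphisms of $\bigoplus C_I^J(A)^Q$, which is a finite $R$-algebra. Choose an auxiliary $u$ with $E_u\notin\PP$, and put
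\[m(J,I)=\sum_{I'\subset I}(-1)^{|I\smallsetminus I'|}\dim_{\mathcal F}(V_{I'}^J)_\PP.\]
By hypothesis $m(\emptyset,\emptyset)>0$.

We claim that $m(J,\emptyset)>0$ implies $m(J,I)>0$ when $|I|\le2$. Let $k$ be the residue field of $\PP\cap R$. The complex $C_I^{J,\bullet}(A)^Q\otimes_Rk$ is a direct summand of $C_I^{J,\bullet}(A\otimes_Rk)$. By Lemma \ref{coefficients}, its localisation at $\PP$ is exact below the top degree. By the local criterion for flatness, $C_I^{J,\bullet}(A)^Q_\PP$ is also exact below the top degree, and its top cohomology $N$ is flat over $R$. So $N$ is torsion-free, of rank $m(J,I)$. By Lemma \ref{coefficients} again, $\prod_{v\in I}i_v^\dagger$ maps $N$ onto the quotient of $C_\emptyset^J(A)^Q_\PP$ by the $a_v$, $v\in I$. This quotient is non-zero by Nakayama's lemma, which proves the claim.

Now write $S=J\sqcup I$ with $|J|$ even and $|I|\le1$. Lemma \ref{JL} gives $m(J',I'\cup\{v,w\})=m(J'\cup\{v,w\},I')$. Building up $J$ two places at a time and using the claim, we get $m(J,\emptyset)>0$, and then $m(\emptyset,S)=m(J,I)>0$.

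So there is a prime $\mathfrak q\subset\PP$ with $\mathfrak q\cap R=0$ for which the alternating sum of the dimensions of the $(V^\emptyset_{I'})_{\mathfrak q}$, over $I'\subset S$, is non-zero. If some $a_v$ did not lie in $\mathfrak q$, then every $i_v$ would be bijective at $\mathfrak q$ and this sum would vanish. So $\mathfrak q$ contains all the $a_v$. The maps $i_v$ are injective at $\mathfrak q$ by Lemma \ref{coefficients}. Hence $(V_S^\emptyset)_{\mathfrak q}$ is non-zero, and it contains a non-zero vector killed by $\mathfrak q$. This vector is killed by each $a_v=i_vi_v^\dagger$, and therefore by each $i_v^\dagger$.
\end{proof}

\end{document}
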